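\documentclass[envcountsame,11pt]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Procs}{\mathbb{P}}
\newcommand{\sys}{\mathsf{s}}
\newcommand{\env}{\mathsf{e}}
\newcommand{\both}{\mathsf{se}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\FOeq}{\mathrm{FO}[\sim]}
\newcommand{\FOloc}{\mathrm{FO}[\sim,\lesssim]}
\newcommand{\MSOloc}{\mathrm{MSO}[\sim,\lesssim]}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\Loops}{\mathit{Loops}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\ea}{\bar{\mathtt{a}}}
\newcommand{\eb}{\bar{\mathtt{b}}}
\newcommand{\boldpar}[1]{\paragraph{\textup{\textbf{#1.}}}}
\begin{document}

\title{Parameterized Synthesis for Monadic Second-Order Logic
over Data Words with Local Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
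\institute{}
\maketitle

\begin{abstract}
In parameterized synthesis, a system and its environment act asynchronously on
a finite but unknown number of processes, and the system tries to enforce a
specification. Decidability results are known for first-order logic without
order, and for a prefix fragment of first-order logic with the order inside each
process. Grange and Lehaut left open whether the restriction to prefixes can be
dropped. We show that it can. Synthesis is decidable even for monadic
second-order logic with the order inside each process, when both players have
unboundedly many private processes and share any fixed number of further ones.
This holds whether the system has to win for some or for all numbers of private
processes. We also determine how the cutoff for the system grows with the number
of environment processes. The growth is quadratic in general. Without order it
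is linear, where the previous bound was exponential. Both rates are optimal.
\end{abstract}

\section{Introduction}

A reactive program has to meet its specification whatever inputs it receives.
Church \cite{Church} asked whether such a program can be derived from the
specification by an algorithm. For finite alphabets and monadic second-order
(MSO) specifications, B\"uchi and Landweber \cite{BL} showed that it can, by
solving a game between the system and its environment.

If the number of processes is not known in advance, an execution is naturally a
\emph{data word} \cite{BDMSS}, in which each action comes with the identity of a
process. Synthesis over data words has been studied for register automata
\cite{EFR,KK} and for the Logic of Repeating Values \cite{FP}. We work in the
parameterized model of B\'erard, Bollig, Lehaut, and Sznajder \cite{BBLS}. It
has $k_\sys$ processes private to the system, $k_\env$ processes private to the
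environment, and $k_\both$ shared processes. The players act asynchronously,
subject to a fairness condition.

For first-order logic with only the ``same process'' relation, $\FOeq$, the main
positive result of \cite{BBLS} is a \emph{cutoff}: for fixed $k_\env$ and
$k_\both$, the winner no longer depends on $k_\sys$ once $k_\sys$ exceeds a
bound that is exponential in $k_\env+k_\both$. Synthesis is therefore decidable
in that case. Grange and Lehaut \cite{GL23} proved decidability for $\FOeq$ when
$k_\sys$ and $k_\env$ are both unbounded and $k_\both=0$. These papers also set
two limits. The problem is undecidable with unboundedly many shared processes
\cite{BBLS}, and it is undecidable without shared processes if formulas may use
the global order of events, even with two variables \cite{GL23}.

This leaves the \emph{local} order $\lesssim$, which compares events of the same
process only. In \cite{GL24}, Grange and Lehaut obtained decidability, again for
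$k_\both=0$, for \emph{prefix} first-order logic. There, the first position
quantified in a process bounds all further quantification in that process. This
fragment cannot say that every request is eventually followed by a response.
They left the case of full first-order logic with local order open.

We solve this problem and prove more. Synthesis is decidable for MSO logic with
local order, with $k_\sys$ and $k_\env$ unbounded and any fixed $k_\both$. So is
its universal version, in which the system must win for all $k_\sys$ and
$k_\env$. For a fixed sentence and fixed $k_\both$, there is a cutoff in
$O(k_\env^2)$. This is optimal: we give a first-order sentence that the system
can enforce exactly when $k_\sys\ge k_\env(k_\env+1)$. For $\FOeq$, we reduce
the exponential cutoff of \cite{BBLS} to one that is linear in
$k_\env+k_\both$, which is again optimal.

As in \cite{BBLS,GL23,GL24}, we view processes as tokens, and as in
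\cite{GL23,GL24} we bound the tokens of one player first and those of the other
afterwards. The new difficulty is that the contribution of a process to the
specification depends on what it does infinitely often, and may never be
revealed during the play. We overcome it by a transfer lemma. It changes the
number of tokens of a finite-memory winning strategy by means of two nested
\emph{finite} games, one on strongly connected components ordered by
reachability, and one on loops ordered by inclusion. Each game contributes a
linear factor to the cutoff. These two orders are those of Wagner's
classification of $\omega$-regular languages \cite{Wagner,Selivanov}. The tree
of cycles in our proof, and the round-robin walk on it, adapt Zielonka trees
\cite{Zielonka,DJW} and the alternating cycle decomposition \cite{CCF}.

Section~\ref{sec:prelim} introduces the logic and Section~\ref{sec:synth} the
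synthesis problem. Section~\ref{sec:games} reduces synthesis to token games.
Section~\ref{sec:results} proves the bounds on cutoffs and decidability, and
Section~\ref{sec:concl} lists open questions. The appendix contains three proofs
that are only outlined in the main text.

\section{Preliminaries}\label{sec:prelim}

\boldpar{Executions}
We use the model of \cite{BBLS}. Let
$\Procs=(\Procs_\sys,\Procs_\env,\Procs_\both)$ consist of three disjoint finite
sets of processes; we also write $\Procs$ for their union. A process in
$\Procs_\theta$ has \emph{type} $\theta$. The finite alphabet
$A=A_\sys\uplus A_\env$ holds the actions of the two players, System (she) and
Environment (he). Their \emph{events} are
$\Sigma_\sys=A_\sys\times(\Procs_\sys\cup\Procs_\both)$ and
$\Sigma_\env=A_\env\times(\Procs_\env\cup\Procs_\both)$. Processes of type
$\both$ and their events are \emph{shared}, and all others are \emph{private}.
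An \emph{execution} is a finite or infinite word $w$ over
$\Sigma=\Sigma_\sys\cup\Sigma_\env$. The \emph{class word} of a process $p$ is
$w_p=\theta a_1a_2\ldots$, where $\theta$ is the type of $p$ and
$a_1,a_2,\ldots$ are the actions of $p$ in $w$, in order.

\boldpar{Logic}
We regard $(\Procs,w)$ as a structure whose elements are the processes and the
positions of $w$. The \emph{class} of $p$ consists of $p$ and the positions at
which $p$ acts. The formulas of $\MSOloc$ are
\[
\varphi::=\theta(x)\mid a(x)\mid x=y\mid x\sim y\mid x\lesssim y\mid x\in X
\mid\neg\varphi\mid\varphi\vee\varphi\mid\exists x.\varphi\mid\exists X.\varphi .
\]
Here $\theta(x)$ holds if $x$ is a process of type $\theta$, and $a(x)$ if $x$
is a position with action $a$. Further, $x\sim y$ holds if $x$ and $y$ are in
the same class, and $x\lesssim y$ if they are positions of the same class and
$x$ is strictly before $y$. Set variables range over arbitrary sets of elements,
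which may meet several classes. Omitting set variables gives $\FOloc$, which
contains the prefix logic of \cite{GL24}. Omitting $\lesssim$ as well gives
$\FOeq$. Executions with the same class words have isomorphic structures, so
they satisfy the same sentences.

\begin{example}\label{ex:formulas}
Let $A_\sys=\{\la,\lb,\bot\}$ and $A_\env=\{\ea,\eb,\lc\}$. For $a\in A$, put
\begin{align*}
\mathit{once}_a&=\exists x.\bigl(a(x)\wedge
   \forall y.(y\sim x\wedge a(y)\Rightarrow y=x)\bigr),\\
\mathit{has}_a(x)&=\exists y.(y\sim x\wedge a(y)),\\
\mathit{inf}_a(x)&=\mathit{has}_a(x)\wedge\forall y.\bigl(y\sim x\wedge a(y)
   \Rightarrow\exists x.(y\lesssim x\wedge a(x))\bigr).
\end{align*}
The first formula says that some process performs $a$ exactly once, and the last
that the process of $x$ performs $a$ infinitely often. Our first running example
is the $\FOeq$ sentence
$\varphi_1=(\mathit{once}_\lc\Leftrightarrow\mathit{once}_\la)$.

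For the second, say that the \emph{flag is up} if $\mathit{once}_\lc$ holds, and
\emph{down} otherwise. Let
\begin{align*}
\mathit{live}_\env&=\exists x.(\mathit{inf}_{\ea}(x)\wedge\neg\mathit{inf}_{\eb}(x)),\\
\mathit{live}_\sys&=\exists x.(\mathit{inf}_{\la}(x)\wedge\neg\mathit{inf}_{\lb}(x)
   \wedge\neg\mathit{has}_\bot(x)),\\
\mathit{open}&=\exists x.((\la(x)\vee\lb(x))\wedge\neg\mathit{has}_\bot(x)).
\end{align*}
A process is \emph{live} if it witnesses one of the first two sentences, and
\emph{open} if it witnesses the third. Then
\[
\varphi_2=(\mathit{once}_\lc\Rightarrow\neg\mathit{open})\wedge
\bigl(\neg\mathit{once}_\lc\Rightarrow
(\mathit{live}_\env\Leftrightarrow\mathit{live}_\sys)\bigr)
\]
is a sentence of $\FOloc$ with two variables.\hfill$\lhd$
\end{example}

\section{Parameterized Synthesis Problem}\label{sec:synth}

A \emph{strategy} of System is a function
$f:\Sigma^*\to\Sigma_\sys\cup\{\varepsilon\}$. An execution is
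\emph{$f$-compatible} if each of its System events is the value of $f$ on the
preceding prefix. A finite execution $w$ is \emph{$f$-fair} if
$f(w)=\varepsilon$. An infinite one is $f$-fair if it has infinitely many System
events, or if $f$ maps all but finitely many of its prefixes to $\varepsilon$.
The strategy \emph{wins} for a sentence $\varphi$ if all $f$-compatible $f$-fair
executions satisfy $\varphi$. Let $\Win(\varphi)\subseteq\N^3$ be the set of
triples $(|\Procs_\sys|,|\Procs_\env|,|\Procs_\both|)$ for which System has a
winning strategy.

\begin{definition}[synthesis problem]
Let $\mathcal N\subseteq\N^3$. The \emph{synthesis problem} over $\mathcal N$
asks, given $A$ and $\varphi$, whether
$\Win(\varphi)\cap\mathcal N\neq\emptyset$. Its \emph{universal version} asks
whether $\mathcal N\subseteq\Win(\varphi)$.
\end{definition}

A number $N$ is a \emph{cutoff} of $\varphi$ at $(k_\env,k_\both)$ if
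$\Win(\varphi)$ contains either all or none of the triples
$(n,k_\env,k_\both)$ with $n\ge N$. Table~\ref{tab:summary} compares our results
with earlier ones.

\begin{table}[t]
\caption{Synthesis over three sets of triples, and the worst-case growth of the
cutoff for a fixed sentence and fixed $k_\both$. New results are in
bold.}\label{tab:summary}
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccc}
\toprule
 & $\N\times\N\times\{0\}$ & $\N\times\N\times\{k_\both\}$
 & $\{0\}\times\{0\}\times\N$ & cutoff\\
\midrule
$\FOeq$ & decidable \cite{GL23} & \textbf{decidable}
 & undecidable \cite{BBLS} & $\boldsymbol{\Theta(k_\env)}$\\
prefix FO & decidable \cite{GL24} & \textbf{decidable}
 & undecidable \cite{BBLS} & $\boldsymbol{O(k_\env^2)}$\\
$\FOloc$ & \textbf{decidable} & \textbf{decidable}
 & undecidable \cite{BBLS} & $\boldsymbol{\Theta(k_\env^2)}$\\
$\MSOloc$ & \textbf{decidable} & \textbf{decidable}
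 & undecidable \cite{BBLS} & $\boldsymbol{\Theta(k_\env^2)}$\\
\bottomrule
\end{tabular}
\end{table}

\section{$\MSOloc$ and Token Games}\label{sec:games}

\subsection{Normal Form for $\MSOloc$}

A sentence can only count, up to a threshold, the processes that have certain
regular properties. We state this in terms of one automaton that runs on every
process.

A \emph{local automaton} has a finite set of states
$Q=Q_\sys\uplus Q_\env\uplus Q_\both$, initial states $\iota_\theta\in Q_\theta$,
and a transition function $\delta:Q\times A\to Q$ with
$\delta(q,a)\in Q_\theta\setminus\{q\}$ for all $q\in Q_\theta$ and $a\in A$.
The \emph{limit} of an infinite sequence of states is the set of states that
occur infinitely often. The limit of a finite sequence is the singleton of its
last state. The limit of a process of type $\theta$ is the limit of the run from
$\iota_\theta$ on its actions. Since $\delta(q,a)\neq q$, this is a singleton
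exactly when the process acts finitely often.

\begin{theorem}[normal form]\label{thm:nf}
From a sentence $\varphi\in\MSOloc$, one can compute a local automaton, a number
$K\ge1$, and a set $F$ of maps $2^Q\to\{0,\ldots,K\}$ such that
$(\Procs,w)\models\varphi$ iff $F$ contains the map
$\ell\mapsto\min(K,|\{p\in\Procs: p\text{ has limit }\ell\}|)$.
\end{theorem}

\begin{proof}[sketch]
This is an instance of the composition method for disjoint unions
\cite{Shelah}. Conditions that count class words in regular languages up to a
threshold are closed under Boolean operations and projection. One then
determinizes the languages involved. Appendix~\ref{app:nf} gives the full
proof.\qed
\end{proof}

\subsection{From Synthesis to Token Games}

The reduction of \cite{BBLS} lets each player in turn change the truth value of
the sentence on a finite execution. That does not work for a sentence such as
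$\varphi_2$, so our games have infinite duration.

We first remove asynchrony. The \emph{round game} for $\varphi$ and $\Procs$ is
played in rounds $i=1,2,\ldots$ as follows.
\begin{itemize}
\item System picks a word $u_i\in(A_\sys\times\Procs_\sys)^*$ and an
\emph{offer} $s_i\in(A_\sys\times\Procs_\both)\cup\{\varepsilon\}$.
\item Environment then picks
$t_i\in\{\varepsilon,s_i\}\cup(A_\env\times\Procs_\both)$ and a word
$v_i\in(A_\env\times\Procs_\env)^*$.
\end{itemize}
A player who picks $(\varepsilon,\varepsilon)$ \emph{rests}. The execution of
the play is $u_1t_1v_1u_2t_2v_2\ldots$\,. The play is \emph{fair} if this
execution has infinitely many System events, or if System rests in all but
finitely many rounds. System wins if the play is unfair or its execution
satisfies $\varphi$. If $\Procs_\both=\emptyset$, every play is fair.

\begin{lemma}\label{lem:rounds}
For every $\Procs$ and every sentence $\varphi\in\MSOloc$, System has a winning
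strategy for $\varphi$ iff she has one in the round game.
\end{lemma}

\begin{proof}[sketch]
Delaying private events changes no class word. In both directions, System
simulates the other game and keeps the delayed events in a queue.
Appendix~\ref{app:rounds} gives the constructions and checks fairness.\qed
\end{proof}

Next, we put the shared processes and the fairness condition into a finite
arena. The resulting games treat the two players alike.

\begin{definition}
A \emph{token game} consists of
\begin{itemize}
\item an \emph{arena}: a finite directed graph on vertices
$V=V_\sys\uplus V_\env$ with an initial vertex, in which every vertex has a
successor and every edge joins the two parts;
\item a finite directed graph $(Q,\to)$ of \emph{states}, with initial states
$\iota_\sys$ and $\iota_\env$;
\item a threshold $K\ge1$ and a set $\mathcal F$ of triples $(U,c_\sys,c_\env)$,
where $U\subseteq V$ and $c_\sys,c_\env:2^Q\to\{0,\ldots,K\}$.
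\end{itemize}
\end{definition}

\noindent\emph{Plays.}
Player $\theta\in\{\sys,\env\}$ has $k_\theta$ tokens, initially on
$\iota_\theta$. A \emph{position} gives a vertex and the state of every token.
If the vertex is in $V_\theta$, then player $\theta$ makes a \emph{move}: this
player picks a successor vertex and, for each of the $k_\theta$ own tokens, a
finite, possibly empty, path in $(Q,\to)$ along which it advances. Plays are
infinite, and each token traces a finite or infinite path. The \emph{outcome} is
$(U,c_\sys,c_\env)$, where $U$ is the set of vertices visited infinitely often
and $c_\theta(\ell)$ counts, up to $K$, the tokens of player $\theta$ whose path
has limit $\ell$. System wins the play if the outcome is in $\mathcal F$, and
Environment wins otherwise.

\begin{lemma}\label{lem:token}
From a sentence $\varphi\in\MSOloc$ and $k_\both\in\N$, one can compute a token
game such that, for all $k_\sys$ and $k_\env$, System wins it with
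$(k_\sys,k_\env)$ tokens iff $(k_\sys,k_\env,k_\both)\in\Win(\varphi)$. Here $Q$
and $K$ do not depend on $k_\both$, and
$|V|\le2|Q|^{k_\both}(|A|k_\both+1)$.
\end{lemma}

\begin{proof}
Take the automaton and the threshold from Theorem~\ref{thm:nf}. Put
$q\to\delta(q,a)$ for $\theta\in\{\sys,\env\}$, $q\in Q_\theta$, and
$a\in A_\theta$. A vertex of System is a pair $(\bar q,t)$, where
$\bar q\in Q^{\Procs_\both}$ and $t$ is a shared event or $\varepsilon$. Its
successors are the Environment vertices $[\bar q,s]$, one for each offer $s$.
From $[\bar q,s]$, for each $t'$ allowed by the round game, an edge leads to
$(\bar q',t')$, where $\bar q'$ is $\bar q$ updated by $t'$. The initial vertex
is $((\iota_\both,\ldots,\iota_\both),\varepsilon)$.

A word of private events of a player induces a path for each of that player's
tokens, and every tuple of paths is induced by some word. Hence moves and
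strategies translate between the round game and the token game. The set $U$
determines the limits of the shared processes. It also determines whether
infinitely many offers are nonempty, and whether infinitely many shared System
events occur. There are infinitely many private System events iff
$c_\sys(\ell)>0$ for some $\ell$ with $|\ell|>1$. So the outcome determines
effectively whether the play is fair and, by Theorem~\ref{thm:nf}, whether its
execution satisfies $\varphi$. This defines $\mathcal F$, and
Lemma~\ref{lem:rounds} concludes the proof.\qed
\end{proof}

\noindent\emph{Strategy graphs.}
In a move, a token \emph{visits} the states on its path, including both ends.
Two moves from a position are \emph{equivalent} if they lead to the same
position and each token visits the same set of states in both. The limit of a
token is the set of states that it visits in infinitely many moves of its owner.
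Thus the outcome depends only on the equivalence classes of the moves.

A \emph{strategy graph} for a player is a finite directed multigraph $H$ with an
initial node from which all nodes are reachable. Nodes are labelled by
positions, the initial node by the initial position. Each edge is labelled by a
move between the positions at its ends. Where the player is to move, there is
exactly one outgoing edge. Where the opponent is to move, there is one for each
equivalence class of moves. Finally, every infinite path from the initial node
is labelled by a play that the player wins.

\begin{lemma}\label{lem:graph}
In a token game with given numbers of tokens, one of the players has a winning
strategy. This player can be computed and has a strategy graph.
\end{lemma}

\begin{proof}
We use the B\"uchi--Landweber theorem \cite{BL}: if the winner of a play on a
finite graph depends only on the set of nodes visited infinitely often, then one
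player has a finite-memory winning strategy, and it can be computed. Apply it to
the graph of positions, each paired with the equivalence class of the preceding
move. Playing a representative of each class turns the resulting strategy into a
winning strategy in the token game. The reachable part of the product of the
graph with the memory, restricted to the choices of the strategy, is a strategy
graph.\qed
\end{proof}

\section{Results for $\MSOloc$ via Token Games}\label{sec:results}

We begin with lower bounds on cutoffs, given by the sentences of
Example~\ref{ex:formulas}. We then prove the general upper bound, deduce
decidability, and sharpen the bound for $\FOeq$.

The linear lower bound is known: a game with the same winning triples appears in
\cite[Lemma~14]{BBLS}, and the sentence $\varphi_1$ is taken from \cite{GL24}.

\begin{lemma}\label{lem:linlow}
We have $(n,k,0)\in\Win(\varphi_1)$ iff $n\ge k$.
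\end{lemma}

\begin{proof}
If $n\ge k$, System gives each process of Environment a partner, on which she
answers every $\lc$ by an $\la$. Conversely, fix a winning strategy in the round
game. Environment plays $\lc$ on a fresh process and rests until
$\mathit{once}_\la$ holds. He then plays a second $\lc$ there and rests until
$\mathit{once}_\la$ fails. Both waits end, because the strategy wins and the
truth value of $\mathit{once}_\la$ on an execution is its value on all long
enough prefixes. He can do this $k$ times, and each time a new process of System
performs its second $\la$.\qed
\end{proof}

\begin{lemma}\label{lem:quadlow}
We have $(n,k,0)\in\Win(\varphi_2)$ iff $n\ge k(k+1)$.
\end{lemma}

\begin{proof}[sketch]
While the flag is down, System needs $k$ open processes to match
$\mathit{live}_\env$. Environment can raise the flag $k$ times, and each time
she has to give up all of them. The full proof is in
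Appendix~\ref{app:quad}.\qed
\end{proof}

For the upper bounds, we need to know when one set of tokens can imitate
another. Let $(L,\le)$ be a finite partial order. A \emph{configuration} is a
map $c:L\to\N$, which we view as a placement of $|c|=\sum_\ell c(\ell)$ tokens.
We write $n\cdot\ell$ for the configuration with $n$ tokens, all on $\ell$. A
\emph{step} sends each token to an element greater than or equal to its current
one. Let $c\approx_K d$ if $\min(c(\ell),K)=\min(d(\ell),K)$ for all $\ell$. Let
$c\preceq_K d$ if, in addition, $c(\ell)\le d(\ell)$ for all $\ell$.

Given a relation $R$ on configurations, consider a \emph{leader} who starts from
$c$ and a \emph{follower} who starts from $d$. The leader makes $r$ steps, and
the follower answers each by one step. We say that \emph{$d$ follows $c$ for $r$
steps within $R$} if the follower has a strategy that keeps the pair (leader's
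configuration, follower's configuration) in $R$, initially and after each
answer.

Part~(a) of the next lemma is essentially the argument of \cite{GL23}, which
hides surplus tokens in a crowded place, as \cite{BBLS} did before. Part~(b)
avoids the exponential loss of \cite{BBLS} by holding tokens back until they are
needed.

\begin{lemma}\label{lem:follow}
Suppose that all chains in $L$ have at most $\eta$ elements. Let
$\gamma\ge|L|^\eta$, $K\ge1$, and $r\ge0$.
\begin{enumerate}
\item[(a)] If $c\preceq_{\gamma K}d$, then $d$ follows $c$ for $r$ steps within
$\preceq_K$.
\item[(b)] If $c\approx_{\gamma(r+1)K}d$, then $d$ follows $c$ for $r$ steps
within $\approx_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within either relation, every configuration follows itself. Following is also
\emph{additive}: if $d_1$ follows $c_1$ and $d_2$ follows $c_2$, then $d_1+d_2$
follows $c_1+c_2$. Indeed, a step from $c_1+c_2$ splits into a step from each
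summand, and both relations are preserved by sums. It is therefore enough to
treat $c=n\cdot\ell$ and $d=m\cdot\ell$. Let $\chi(\ell)$ be the number of
chains with least element $\ell$. Then
\[
\chi(\ell)=1+\sum_{\ell'>\ell}\chi(\ell')\qquad\text{and}\qquad
\chi(\ell)\le|L|^{\eta-1}.
\]
In both parts, we assume by induction that the assertion holds for all
$\ell'>\ell$.

\smallskip\noindent(a) We show that $m\cdot\ell$ follows $n\cdot\ell$ if
$m\ge n\ge\chi(\ell)K$. The follower copies the leader with $n$ tokens. The
other $m-n$ tokens stay on $\ell$ as long as the leader keeps at least $K$
tokens there. Suppose that the leader steps to $c'$ with $c'(\ell)<K$. Then more
than $(\chi(\ell)-1)K$ tokens lie strictly above $\ell$, so
$c'(\ell')\ge\chi(\ell')K$ for some $\ell'>\ell$. The follower sends the $m-n$
tokens to $\ell'$ and continues by induction and additivity.

\smallskip\noindent(b) Put $D=|L|(r+1)K$. We show that $m\cdot\ell$ follows
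$n\cdot\ell$ if $m,n\ge\chi(\ell)D$. By the proof of (a), we may assume
$m\le n$. Each token of the follower is either in the \emph{reserve}, on $\ell$,
or \emph{paired} with its own token of the leader, which it then copies forever.
Initially all tokens are in the reserve.

Suppose that the leader steps to $c'$ with $c'(\ell)\ge K$. For each
$\ell'>\ell$, the follower sends reserve tokens to $\ell'$ and pairs them with
unpaired tokens of the leader there, until at least $\min(c'(\ell'),K)$ of the
leader's tokens on $\ell'$ are paired. This uses at most $|L|K$ reserve tokens
per step. Hence the size $b$ of the reserve always satisfies
\begin{equation}\label{eq:reserve}
b\ \ge\ m-r|L|K\ \ge\ (\chi(\ell)-1)D+K .
\end{equation}
Both sides thus have at least $K$ tokens on $\ell$. On each $\ell'>\ell$, the
follower has between $\min(c'(\ell'),K)$ and $c'(\ell')$ tokens. So $\approx_K$
holds.

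Now suppose that, for the first time, the leader leaves fewer than $K$ tokens on
$\ell$. Let $u$ be the configuration of the leader's unpaired tokens after this
step, and let $u^-(\ell')=\min(u(\ell'),\chi(\ell')D)$ for all $\ell'$. By
\eqref{eq:reserve} and $m\le n$,
\[
|u^-|\ \le\ K+(\chi(\ell)-1)D\ \le\ b\ \le\ |u| .
\]
Choose $u'$ with $u^-\le u'\le u$ pointwise and $|u'|=b$. The follower
distributes the reserve according to $u'$. For each $\ell'$, either
$u'(\ell')=u(\ell')$, or $\ell'>\ell$ and both numbers are at least
$\chi(\ell')D$. By induction and additivity, the follower's new configuration
follows the leader's for the remaining steps.\qed
\end{proof}

We return to token games. A \emph{loop} is a nonempty set $\ell\subseteq Q$ in
which each state can reach each state by a possibly empty path inside $\ell$. In
particular, singletons are loops. The maximal loops are the strongly connected
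\emph{components} of $(Q,\to)$. We use two partial orders. In $\Comp$, the set
of components, $C\le C'$ means that $C'$ is reachable from $C$. In $\Loops$, the
set of loops, $\ell\le\ell'$ means $\ell\supseteq\ell'$. A configuration over
$\Comp$ is also one over $\Loops$, but the steps in the two orders differ.

Call either of the two players Player (she) and the other one Opponent (he).

\begin{lemma}[transfer]\label{lem:transfer}
In a token game, let Opponent have $k$ tokens, let $r=|V||Q|(k+1)$, and let
$C_0$ be the component of Player's initial state. Suppose that $m,n\in\N$ and a
relation $R$ on configurations over $\Comp$ satisfy the following.
\begin{enumerate}
\item[(i)] Over $\Comp$, $m\cdot C_0$ follows $n\cdot C_0$ for $r$ steps within
$R$.
\item[(ii)] If $(c,d)\in R$, then over $\Loops$, $d$ follows $c$ for $r$ steps
within $\approx_K$.
\end{enumerate}
If Player wins with $n$ tokens, then she wins with $m$ tokens.
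\end{lemma}

\begin{proof}
Let $H$ be a strategy graph for Player with $n$ tokens. We call these tokens
\emph{virtual}, and we call the game with $m$ tokens, and those tokens,
\emph{real}. A \emph{block} is a strongly connected component of $H$. Inside a
block $S$, each virtual token stays in one component of $Q$. This defines a
configuration $c_S$ over $\Comp$. If a block $S'$ is reachable from $S$, then
one step leads from $c_S$ to $c_{S'}$.

A \emph{circuit} is the set $X$ of edges of a nonempty closed walk in $H$. It
contains moves of both players. For a token $t$ of either player, the states
that $t$ visits in the moves of $X$ form a loop $X(t)$. Placing each virtual
token $t$ on $X(t)$ gives a configuration $c_X$ over $\Loops$. The
\emph{signature} $\sig(X)$ is the set consisting of the arena vertices that
occur on $X$ and of the pairs $(t,q)$ with $t$ a token of Opponent and
$q\in X(t)$. If $Y\subseteq X$ are circuits, then $Y(t)\subseteq X(t)$ for all
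$t$, and $\sig(Y)\subseteq\sig(X)$. Some path from the initial node repeats
exactly the edges of $X$ infinitely often, so
\begin{equation}\label{eq:circuit}
\text{the outcome determined by $\sig(X)$ and $c_X$ is winning for Player.}
\end{equation}
We now describe her strategy in the real game.

\medskip\noindent\emph{Tracking the play in $H$.}
The \emph{region} of a position, or of a node of $H$, consists of its arena
vertex and the component of each token of Opponent. A node $h$ is \emph{settled}
if all nodes of its region that are reachable from $h$ lie in the block of $h$.
From every node, a settled node of the same region is reachable: among the
reachable nodes of that region, take one from which the fewest nodes are
reachable.

Player maintains a settled \emph{current node} that has the region of the real
position. She starts with any settled node of the initial region. For each move
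of the real game, she selects an edge out of the current node $h$.
\begin{itemize}
\item At her own turn, she selects the only edge and moves to the same arena
vertex as this edge does.
\item At Opponent's turn, she observes his move. For each of his tokens, she
takes a shortest path from its state at $h$ to its real state before the move,
and appends its real path. This is possible because the two states are in the
same component. Together with the vertex he chose, these paths form a move from
the position of $h$. She selects the edge for its equivalence class.
\end{itemize}
The target of the edge has the region of the new real position. If the target is
settled, it becomes the current node. Otherwise she \emph{jumps} to a settled
node of the same region that is reachable from the target. A jump leaves the
block of the target, because two nodes with the same block and region are both
settled or both not.

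A \emph{stage} is a maximal period during which the current node stays in one
block $S$. A selected edge that does not end the stage lies inside $S$ and is
not followed by a jump. Blocks are never re-entered and current nodes are
settled, so current nodes of different stages have different regions. Each token
of Opponent changes its component fewer than $|Q|$ times. Hence a play meets at
most $|V|(k(|Q|-1)+1)\le r$ regions, and it has at most $r$ stages.

\medskip\noindent\emph{Choosing components.}
Let $S_1,S_2,\ldots$ be the blocks of the stages. Then
$n\cdot C_0,c_{S_1},c_{S_2},\ldots$ is a sequence of at most $r$ steps over
$\Comp$. When the stage of a block $S$ begins, Player answers the new step by
the follower's strategy from (i). This assigns to each real token a component
that is reachable from its previous one. The resulting configuration $d_S$
satisfies $(c_S,d_S)\in R$. If $S$ contains no edge, she sends each token to any
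state of its assigned component, and the stage ends with the next move.
Otherwise she continues as follows.

\medskip\noindent\emph{Choosing loops.}
Build a finite tree whose nodes $y$ carry circuits $X_y$. The root carries the
set of all edges inside $S$. A node $y$ has one child for each circuit
$Y\subseteq X_y$ with $\sig(Y)\neq\sig(X_y)$, and this child carries $Y$.
Signatures are nonempty and shrink strictly along a branch, so a branch has at
most $|V|+k|Q|\le r$ nodes. For a branch $y_1,y_2,\ldots$ starting at the root,
$c_S,c_{X_{y_1}},c_{X_{y_2}},\ldots$ is a sequence of at most $r$ steps over
$\Loops$. Fix a follower's strategy from (ii), starting in $d_S$, and apply it
along every branch. This gives a loop $D_y(j)$ for each tree node $y$ and each
real token $j$, with the following properties.
\begin{itemize}
\item At the root, $D_y(j)$ is contained in the component assigned to $j$.
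\item If $y'$ is a child of $y$, then $D_{y'}(j)\subseteq D_y(j)$.
\item The configuration $d_y$ that places each $j$ on $D_y(j)$ satisfies
$d_y\approx_K c_{X_y}$.
\end{itemize}

\noindent\emph{Moving the real tokens.}
Player keeps a pointer to a tree node $y$, and keeps each token $j$ inside
$D_y(j)$. At the start of the stage, she puts the pointer on the root and sends
the tokens to the corresponding loops. Whenever she selects an edge $e$ that
does not end the stage, she does the following.
\begin{enumerate}
\item She finds the deepest ancestor $z$ of $y$, possibly $y$ itself, with
$e\in X_z$. We call $z$ the \emph{pivot}.
\item If $z$ is a leaf, she sets $y'=z$. Otherwise $y'$ is the next child of $z$
in a fixed cyclic order, where each tree node remembers which child it used
last.
\item She sends each token $j$ along a path inside $D_z(j)$ that visits all of
$D_z(j)$ and ends in $D_{y'}(j)$. The pointer moves to $y'$.
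\end{enumerate}
The path exists because the loop $D_z(j)$ contains both $D_y(j)$ and
$D_{y'}(j)$. All paths prescribed for a token are concatenated and carried out
at Player's next turn. This delay does not affect limits.

\medskip\noindent\emph{The strategy wins.}
Consider the last stage of a play. It has no jumps, so the selected edges form
an infinite path in its block. The edges selected infinitely often form a
circuit $X$. After Opponent's first move in this stage, his tokens have the same
states at the current node as in the real position. The shortest paths inserted
by Player are empty from then on. Thus $\sig(X)$ describes exactly the vertices
visited infinitely often and the limits of Opponent's tokens in the real play.

Among the tree nodes that are the pivot infinitely often, let $z$ have minimal
depth. Take a time at which $z$ is the pivot and after which no proper ancestor
of $z$ is the pivot. By induction, the pointer and all pivots stay in the
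subtree of $z$ from then on. This has two consequences. First, each real token
$j$ eventually stays in $D_z(j)$ and visits all of it infinitely often, so its
limit is $D_z(j)$. Second, all later edges belong to $X_z$, so $X\subseteq X_z$.

Suppose that $\sig(X)\neq\sig(X_z)$. Then some child $y$ of $z$ carries $X$.
Because of the cyclic order, the pointer is put on $y$ at a time after which
only edges of $X$ are selected. All later pivots then lie in the subtree of $y$,
which contradicts the choice of $z$. Hence $\sig(X)=\sig(X_z)$. As
$d_z\approx_K c_{X_z}$, the real play has the outcome determined by $\sig(X_z)$
and $c_{X_z}$. By \eqref{eq:circuit}, Player wins it.\qed
\end{proof}

\begin{theorem}\label{thm:cutoff}
For a token game, let $\gamma=2^{|Q|^2}$,
\[
N_0=\gamma^2K,\qquad\text{and}\qquad
N(k)=\gamma^2K\,\bigl(|V||Q|(k+1)+1\bigr)^2 .
\]
The following hold for either player, against any number $k$ of opposing tokens.
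\begin{enumerate}
\item[(a)] A player who wins with $n\ge N_0$ tokens wins with any $m\ge n$
tokens.
\item[(b)] A player who wins with $n\ge N(k)$ tokens wins with any $m\ge N(k)$
tokens.
\end{enumerate}
In particular, from a sentence $\varphi\in\MSOloc$ and $k_\both$, one can
compute $\kappa\in\N$ such that $\kappa(k_\env+1)^2$ is a cutoff of $\varphi$ at
$(k_\env,k_\both)$ for every $k_\env$.
\end{theorem}

\begin{proof}
Both $\Comp$ and $\Loops$ have at most $2^{|Q|}$ elements, and their chains have
at most $|Q|$ elements. So Lemma~\ref{lem:follow} applies to both with this
$\gamma$. We check conditions (i) and (ii) of Lemma~\ref{lem:transfer}, where
$r=|V||Q|(k+1)$.

For (a), let $R$ be $\preceq_{\gamma K}$. Lemma~\ref{lem:follow}(a) gives (i)
when used with threshold $\gamma K$, and (ii) when used with threshold $K$.

For (b), let $R$ be $\approx_J$ with $J=\gamma(r+1)K$. Then
$N(k)=\gamma(r+1)J$. Lemma~\ref{lem:follow}(b) gives (i) when used with
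threshold $J$, and (ii) when used with threshold $K$.

The last assertion follows from (b) and Lemma~\ref{lem:token}, with
$\kappa=N(0)$.\qed
\end{proof}

By Lemma~\ref{lem:quadlow}, the quadratic growth cannot be improved, even for
$\FOloc$ with two variables and no shared processes. Since $N_0$ does not depend
on $k$, we also obtain decidability.

\begin{corollary}\label{cor:dec}
For $\MSOloc$, the synthesis problem and its universal version are decidable
over $\N\times\N\times\{k_\both\}$ and over
$\N\times\{k_\env\}\times\{k_\both\}$. The fixed numbers may be part of the
input.
\end{corollary}

\begin{proof}
Compute the token game of Lemma~\ref{lem:token}, and let $W$ be the set of pairs
$(k_\sys,k_\env)$ with which System wins. By Lemma~\ref{lem:graph}, membership
in $W$ is decidable, and Environment wins with all other pairs.

Let $(k_\sys,k_\env)\in W$. If $k_\env>N_0$, then $(k_\sys,N_0)\in W$, by
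Theorem~\ref{thm:cutoff}(a) for Environment. So we may assume $k_\env\le N_0$.
By Theorem~\ref{thm:cutoff}(b) for System, we may then assume
$k_\sys\le N(N_0)$. Hence $W\neq\emptyset$ iff $W$ meets
$\{0,\ldots,N(N_0)\}\times\{0,\ldots,N_0\}$. With the players exchanged, the
same argument shows that $W=\N^2$ iff $W$ contains
$\{0,\ldots,N_0\}\times\{0,\ldots,N(N_0)\}$. For fixed $k_\env$, it suffices in
both problems to examine $k_\sys\le N(k_\env)$.\qed
\end{proof}

Without order, a single use of Lemma~\ref{lem:follow} is enough. We rely on the
following result \cite[Lemma~11]{BBLS}. From a sentence $\varphi\in\FOeq$, one
can compute $B\in\N$, $K\ge1$, and an acceptance condition such that
$\Win(\varphi)$ is the set of triples for which System wins the following
\emph{vector game}. Each process is a token on $\{0,\ldots,B\}^A$, initially at
the zero vector. The players alternate, System first. Player $\theta$ may
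increase any $A_\theta$-coordinates of any tokens of type $\theta$ or $\both$.
System must leave an accepting placement and Environment a non-accepting one,
and a player who cannot do so loses. Acceptance depends only on the number of
tokens of each type on each vector, counted up to $K$.

\begin{theorem}\label{thm:linear}
Let $\varphi\in\FOeq$ have the constants $B$ and $K$ above, and let
$M=(k_\env+k_\both)|A_\env|B$. Then
\[
(B+1)^{|A_\sys|(B|A_\sys|+1)}\cdot(M+2)\cdot K
\]
is a cutoff of $\varphi$ at $(k_\env,k_\both)$.
\end{theorem}

\begin{proof}
Each move of Environment in the vector game increases a coordinate. So he moves
at most $M$ times, and System moves at most $r=M+1$ times. Her private tokens
make steps in the product order $L=\{0,\ldots,B\}^{A_\sys}$, whose chains have
at most $B|A_\sys|+1$ elements. Let $m$ and $n$ be at least the stated bound. By
Lemma~\ref{lem:follow}(b), $m$ tokens on the zero vector follow $n$ tokens there
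for $r$ steps within $\approx_K$.

Suppose that System wins with $n$ private tokens. With $m$ private tokens, she
simulates this strategy. She copies its moves on the shared tokens, moves her
private tokens as the follower does, and feeds Environment's moves into the
simulation. The real and the simulated placement always agree up to $K$, so one
is accepting iff the other is. Therefore Environment's real moves are legal in
the simulation, and System always has a legal real answer. She thus wins with
$m$ tokens.\qed
\end{proof}

The cutoff of \cite[Theorem~15]{BBLS} grows like $(B+1)^{|A|(M+1)}$. The bound
above is linear in $k_\env+k_\both$, which is optimal by
Lemma~\ref{lem:linlow}.

\section{Conclusion}\label{sec:concl}

With a fixed number of shared processes, synthesis remains decidable when
specifications count processes with arbitrary regular behaviours up to a
threshold. Several questions remain. Our results do not decide whether, for
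every $k_\env$, there is some $k_\sys$ with which System wins. They only show
that $O(k_\env^2)$ processes suffice whenever any number does. The cutoff of
Theorem~\ref{thm:cutoff} is exponential in $k_\both$, and we do not know whether
this is necessary. Finally, the problem is non-elementary for $\FOloc$, since it
includes first-order satisfiability over words \cite{Stockmeyer}. Its exact
complexity when the input is a local automaton is not determined here.

\appendix
\section*{Appendix}

\section{Proof of Theorem~\ref{thm:nf} (normal form)}\label{app:nf}

Call a set of finite and infinite words \emph{regular} if its finite words form
a regular language and its infinite words an $\omega$-regular one. Regular sets
are effectively closed under Boolean operations and letter-to-letter projections
\cite{Buchi}. For each regular set, one can compute a deterministic automaton in
which membership depends, effectively, only on the last state for finite words,
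and only on the set of states visited infinitely often for infinite words
\cite{McN}.

Identify the elements of the class of $p$ with the positions of $w_p$, the
process $p$ being the first position. An assignment to finitely many variables
is then encoded by adding one bit per variable to each letter of each class
word. A \emph{counting condition} on a finite family of words is a Boolean
combination of statements ``at least $i$ words of the family belong to
$\mathcal L$'', with $\mathcal L$ regular. We show by induction that every
formula is effectively equivalent to a counting condition on the marked class
words.

An atomic formula says that some marked class word belongs to a certain regular
set. Boolean connectives are immediate. That exactly one letter in the whole
family is marked for a variable is a counting condition. So first-order
quantification reduces to the projection of one bit, as does set quantification.

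It remains to project a counting condition $\psi$. Refine its languages to a
regular partition $\mathcal L_1,\ldots,\mathcal L_t$ of all words, and let
$K\ge1$ bound its constants. Then $\psi$ depends only on the number of words in
each $\mathcal L_i$, counted up to $K$. For a word $u$ without the projected
bit, let $I(u)$ be the set of indices $i$ such that some marking of $u$ is in
$\mathcal L_i$. Each set $\{u: I(u)=I\}$ is regular. Let $n_I$ be the number of
words of the family in this set. The words can be marked independently. Hence
the projection of $\psi$ holds iff each $n_I$ can be split into shares, one for
each $i\in I$, such that the totals per index satisfy $\psi$.

This property depends only on the numbers $\min(n_I,tK)$. Indeed, let
$n_I,n'_I\ge tK$. In any splitting of $n_I$, some share is at least $K$. Cut all
shares down to at most $K$, so that their sum is at most $tK$, and then enlarge
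that share until the sum is $n'_I$. The totals per index are unchanged up to
$K$. Testing all values $n_I\le tK$ now yields a counting condition for the
projection. This completes the induction.

For the sentence $\varphi$, take the product of deterministic automata for the
languages in its counting condition. Let the state also record the first letter
and the parity of the length of the word read. Let $\iota_\theta$ be the state
reached on the letter $\theta$, and let $Q_\theta$ be the set of states
reachable from it by actions. This is a local automaton, since every transition
changes the parity. The limit of a process tells whether its class word is
finite, and therefore determines to which of the languages the word belongs. Any
$K\ge1$ that bounds the constants of the counting condition is a suitable
threshold, and $F$ is read off the condition.\qed

\section{Proof of Lemma~\ref{lem:rounds} (synthesis and the round game)}
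\label{app:rounds}

\boldpar{From synthesis to the round game}
Let $f$ win for $\varphi$. In the round game, System maintains a finite
$f$-compatible execution $w$ and a first-in first-out queue of private
Environment events. Both are initially empty. At her turn, she proceeds as
follows.
\begin{enumerate}
\item If a System event was appended to $w$ in the previous round, she moves the
whole queue to the end of $w$.
\item While the queue is nonempty and $f(w)=\varepsilon$, she moves its head to
the end of $w$.
\item If $f(w)$ is a private event, she plays $(f(w),\varepsilon)$ and appends
this event to $w$. Otherwise she plays $(\varepsilon,f(w))$.
\end{enumerate}
When Environment answers $(t,v)$, she appends $t$ to $w$ and $v$ to the queue.
If $t$ is a System event, then it is the offer $f(w)$, so $w$ remains
$f$-compatible.

Consider a fair play, and let $w_\infty$ be the finite or infinite execution to
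which $w$ converges. Suppose first that the play has infinitely many System
events. Then so does $w_\infty$, and step~1 empties the queue infinitely often.
Otherwise, System rests from some round on. In all later rounds, step~1 does
nothing and step~3 finds $f(w)=\varepsilon$, so step~2 has emptied the queue. In
these rounds, $w$ grows one event at a time, and $f$ maps each of its values to
$\varepsilon$. In both cases, $w_\infty$ is $f$-fair and has the same class
words as the execution of the play. Hence this execution satisfies $\varphi$.

\boldpar{From the round game to synthesis}
Let $g$ win the round game. We define $f$ by induction along $f$-compatible
executions, and let it be $\varepsilon$ elsewhere. System maintains a finite
play $\rho$ that is consistent with $g$ and ends with a move of hers. Initially,
$\rho$ is the first move of $g$. Whenever a move $(u,s)$ of $g$ is put into
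$\rho$, the events of $u$ enter a first-in first-out queue. After an event
$\sigma$ of the execution, she updates these data as follows.
\begin{itemize}
\item If $\sigma$ is a private System event, she removes the head of the queue.
By the definition of $f$ below, this head is $\sigma$.
\item Otherwise, $\sigma$ is an Environment event or the last offer in $\rho$.
She extends $\rho$ by the move $(t,v)$ with $tv=\sigma$, and by the answer of
$g$.
\end{itemize}
At the start and after each update, she also \emph{looks ahead}: as long as the
queue is empty and the last offer is $\varepsilon$, she extends $\rho$ by a rest
of Environment and the answer of $g$. If this would go on forever, she leaves
$\rho$ as it was and is called \emph{dormant}. The value of $f$ is then the head
of the queue if there is one, and the last offer otherwise. Thus $f$ returns
$\varepsilon$ exactly when she is dormant.

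Let $w$ be $f$-compatible and $f$-fair. We find a fair play consistent with $g$
whose execution has the same class words as $w$. This implies
$(\Procs,w)\models\varphi$. All events other than private System events occur in
$w$ and in $\rho$ in the same order. For the class words, it therefore suffices
that every queued event is eventually executed.

If $w$ is finite, System is dormant at its end, so the queue is empty. Complete
$\rho$ by letting Environment rest forever. Then $g$ rests forever too, and the
play is fair.

If $w$ is infinite, then $\rho$ grows to an infinite play, because the queue
cannot shrink forever without being refilled. Suppose that $w$ has infinitely
many System events. Each of them removes the head of the queue if there is one,
so every queued event is executed. The play then has infinitely many System
events and is fair. Otherwise, by $f$-fairness, System is dormant after all but
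finitely many prefixes of $w$. From some point on, the queue is then empty and
every answer of $g$ is a rest. Again the play is fair.\qed

\section{Proof of Lemma~\ref{lem:quadlow} (quadratic lower bound)}
\label{app:quad}

We argue in the round game, where all plays are fair. Let
$\Procs_\env=\{1,\ldots,k\}$. The flag has the same value on an execution as on
all long enough prefixes of it.

\boldpar{Sufficiency}
System forms groups $G_0,\ldots,G_k$ of $k$ processes, each group in bijection
with $\Procs_\env$. At each turn, she looks at the flag in the execution so far.
Let $i$ be the number of times she has seen it change from down to up. Each such
change involves the first $\lc$ of some process, so $i\le k$. If the flag is up,
she plays $\bot$ on all open processes. If it is down, she copies the actions
$\ea$ and $\eb$ of Environment's last move, as $\la$ and $\lb$, to the
corresponding processes of $G_i$.

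If the flag is eventually up, no process is open in the end. If it is eventually
down, consider the final value of $i$. No process of $G_i$ ever performs $\bot$,
and each is live iff its counterpart in $\Procs_\env$ is. All other processes of
System act finitely often. So $\varphi_2$ holds in both cases.

\boldpar{Necessity}
Fix a winning strategy of System; all plays below are consistent with it. A
\emph{history} is a finite play after which Environment is to move. The next
claim is a version of the chain argument for the Rabin index \cite{Wagner}.

\medskip\noindent\emph{Claim.}
Every history $\rho_0$ with the flag down can be extended, without further
$\lc$, to a history with at least $k$ open processes.

\medskip
For $\Gamma\subseteq\Sigma_\env$, a \emph{$\Gamma$-extension} of a history
$\rho$ is a history that extends $\rho$ and in which Environment uses only
events from $\Gamma$ after $\rho$. Let $E(\rho,\Gamma)$ be the set of events
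that occur after $\rho$ in some $\Gamma$-extension. Its Environment events are
exactly those of $\Gamma$. The set can only shrink when $\rho$ is replaced by a
$\Gamma$-extension, or $\Gamma$ by a subset. Choose a $\Gamma$-extension $\rho'$
of $\rho$ for which $E=E(\rho',\Gamma)$ is minimal. Every $\Gamma$-extension of
$\rho'$ has the same set $E$, so Environment can bring about each event of $E$
again and again. Hence there is an infinite play that extends $\rho'$, uses only
events of $E$ after $\rho'$, and uses each of them infinitely often.

For $1\le i\le k$, let
\[
\Gamma_{2i}=\{(\ea,j),(\eb,j): i<j\le k\}\qquad\text{and}\qquad
\Gamma_{2i-1}=\Gamma_{2i}\cup\{(\ea,i)\}.
\]
Then $\Gamma_1\supseteq\cdots\supseteq\Gamma_{2k}$. For $j=1,\ldots,2k$, apply
the construction above to $\rho_{j-1}$ and $\Gamma_j$. It gives a history
$\rho'_j$, a set $E_j$, and an infinite play $\pi_j$. Let $\rho_j$ be a history
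that is a prefix of $\pi_j$, extends $\rho'_j$, and contains all events of
$E_j$. All later histories and plays use only events of $E_j$ after $\rho'_j$,
and $E_1\supseteq\cdots\supseteq E_{2k}$.

In $\pi_j$, the flag is down, and $\mathit{live}_\env$ holds iff $j$ is odd. As
System wins, the same is true of $\mathit{live}_\sys$. Let $p_i$ be a process of
System that is live in $\pi_{2i-1}$. Then $(\la,p_i)\in E_{2i-1}$ and
$(\lb,p_i)\notin E_{2i-1}$. Moreover, $(\bot,p_i)$ occurs neither in
$\rho'_{2i-1}$ nor in $E_{2i-1}$, so it occurs in no $\pi_j$ with $j\ge2i-1$.
Since $p_i$ is not live in $\pi_{2i}$, we must have $(\la,p_i)\notin E_{2i}$.
The sets $E_j$ decrease, so $p_1,\ldots,p_k$ are distinct. All of them are open
in $\rho_{2k}$, which proves the claim.

\medskip
Environment now uses the claim to reach a history with $k$ open processes. He
raises the flag by playing $\lc$ on a process that has no $\lc$ yet, and rests
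until these $k$ processes have performed $\bot$. This must happen, since
otherwise the infinite play would violate $\varphi_2$. He then lowers the flag
by a second $\lc$ on the same process. He does all this $k$ times and finally
uses the claim once more. A process that has performed $\bot$ is never open
again. We have thus found $k+1$ disjoint sets of $k$ processes of System, so
$n\ge k(k+1)$.\qed

\end{document}
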